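\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{On the Clifford indices of ranks 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of Clifford index at least $2$. We prove that its Clifford indices of ranks $2$ and $3$ satisfy $2\Cl_2(C)+2\le 3\Cl_3(C)\le 4\Cl_2(C)-2$ and that, once $\Cl_2(C)$ is large, every pair of values allowed by these inequalities occurs. Lange and Newstead found curves with $\Cl_3(C)>\Cl_2(C)$ in genera $16$ to $24$. We show that such curves exist precisely in genus at least $11$, and we compute $\Cl_3(C)$ for a family of curves of minimal rank-2 index in each genus from $25$ on. We also complete the proof of Mercat's conjecture in rank $3$ for curves of Clifford index $3$.
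\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth complex projective curve of genus $g\ge4$. The Clifford indices $\Cl_n(C)$ of Lange and Newstead \cite{cliff} measure how many sections a semistable bundle of rank $n$ on $C$ can have. None of them exceeds the classical index $\Cl(C)$, and Mercat's conjecture \cite{m}, in its usual form, says that all of them equal $\Cl(C)$. This fails in rank $2$ \cite{fo,small} and in rank $3$ \cite{fo2}, which raises the question of how the indices are related to each other.

For ranks $2$ and $3$ there are two main results, both due to Lange and Newstead \cite{ln}. The first is that curves with $\Cl_3(C)>\Cl_2(C)$ exist for $16\le g\le24$ \cite[Theorem 3.9]{ln}. The second, which refines \cite{lower}, is that
\begin{equation}\label{old}
\Cl_3(C)\ge\min\left\{\frac{d_9}3-2,\frac{2\Cl_2(C)+2}3\right\}
\end{equation}
when $g\ge7$ and $\Cl(C)\ge2$ \cite[Theorem 4.1 and the formula preceding it]{ln}; here $d_9$ is the least degree of a line bundle with $10$ sections. Newstead's survey \cite{n} refers to this as the best known bound valid for all curves. Feyzbakhsh and Li \cite{fl} have since computed $\Cl_n(C)$ for smooth plane curves and, when $g\ge n^2$, for curves generating the Picard group of a K3 surface. All of their curves have $\Cl_3(C)\le\Cl_2(C)$.

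Section \ref{prelim} contains the preliminaries. In Section \ref{bounds} we remove $d_9$ from \eqref{old} and add an upper bound.

\medskip
\noindent{\bf Theorem \ref{thmbounds}.} \emph{If $\Cl(C)\ge2$, then}
$$\frac{2\Cl_2(C)+2}3\le\Cl_3(C)\le\frac{4\Cl_2(C)-2}3.$$

Section \ref{k3} sets up the tools we need on K3 surfaces. In Section \ref{minimal} we apply them to the curves of \cite{fo,small} and obtain the full range of genera for the first result of \cite{ln}.

\medskip
\noindent{\bf Theorem \ref{thmgenus}.} \emph{A curve of genus $g$ with $\Cl_3(C)>\Cl_2(C)$ exists if and only if $g\ge11$.}

\medskip
Beyond genus $24$ we find the exact value.

\medskip
\noindent{\bf Theorem \ref{thmexact}.} \emph{Let $g\ge25$ and $c=\left[\frac{g-1}2\right]$. Let $C$ be a smooth ample curve of genus $g$ on a K3 surface with Picard group $\ZZ C\oplus\ZZ D$, where $D^2=6$ and $C\cdot D=c+8$. Then $\Cl(C)=c$, $\Cl_2(C)=\frac c2+2$ and
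$$3\Cl_3(C)=\min\left\{2c+6,\ 2g-c-10-2\left[\frac{g-c-5}3\right]\right\},$$
the second term being omitted for $g=25$.}

\medskip
Such curves exist for all $g\ge25$, and they attain the upper bound of Theorem \ref{thmbounds} for all $g\ge64$. These results answer Questions 8.1 and 8.2 of \cite{ln} and part of Question 8.3. In Section \ref{pairs} we show that, apart from small values, Theorem \ref{thmbounds} is the only relation between the two indices.

\medskip
\noindent{\bf Theorem \ref{thmpairs}.} \emph{There is a constant $x_0$ with the following property. Let $x\in\frac12\ZZ$ and $x'\in\frac13\ZZ$ with $x\ge x_0$. Then a curve with $\Cl_2(C)=x$ and $\Cl_3(C)=x'$ exists if and only if $2x+2\le3x'\le4x-2$.}

\medskip
Section \ref{three} removes the hypotheses on the genus and on $d_2$ from \cite[Theorem 6.8]{ln}.

\medskip
\noindent{\bf Theorem \ref{thmthree}.} \emph{If $\Cl(C)=3$, then $\Cl_3(C)=3$.}

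\medskip
This was proved in \cite{index3} for $g\le8$ and $g\ge13$; the remaining genera are the subject of \cite[Question 3.6]{n}. Some open problems are collected in Section \ref{further}.

Our method on K3 surfaces is the higher rank form of the Lazarsfeld--Mukai construction \cite{laz,gl}. Harder--Narasimhan filtrations of Lazarsfeld--Mukai bundles were used to study line bundles by Lelli-Chiesa \cite{lc}. The idea of estimating $h^0$ of a semistable bundle by adding up the contributions of stable factors on the surface is also the basis of \cite{fl}, where Bridgeland stability is used. We need only slope stability.

All curves are smooth, irreducible and projective over $\CC$. We write $K_C$ for the canonical bundle, and $d_E$ and $\mu(E)$ for the degree and slope of a bundle $E$ on $C$.

\section{Definitions and preliminaries}\label{prelim}

For a vector bundle $E$ on $C$, put
$$\Gamma(E):=d_E-2(h^0(E)-\rk E),\qquad\gamma(E):=\frac{\Gamma(E)}{\rk E}.$$
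A semistable bundle $E$ of rank $n$ \emph{contributes to} $\Cl_n(C)$ if $h^0(E)\ge2n$ and $\mu(E)\le g-1$. The index $\Cl_n(C)$ is the least value of $\gamma$ on such bundles, and a bundle attaining it \emph{computes} $\Cl_n(C)$. We shall use the integers
$$h:=g-1,\quad c:=\Cl(C),\quad a:=2\Cl_2(C),\quad b:=3\Cl_3(C).$$
The gonality $d_r$ is the least degree of a line bundle with $h^0\ge r+1$. We have $2c\le h$ and, by \cite[Lemma 2.2, Proposition 3.8 and Lemma 4.6]{cliff},
\begin{equation}\label{basic}
\min\{2c,c+4\}\le a\le2c,\quad b\le3c,\quad d_r\ge\min\{c+2r,h+r\}.
\end{equation}

Note that $\Gamma(K_C\otimes E^*)=\Gamma(E)$ and that $\Gamma(E)\ge\Gamma(F)+\Gamma(E/F)$ for any subbundle $F$. Every line bundle $L$ satisfies
\begin{equation}\label{line}
\Gamma(L)\ge\min\{c,\ d_L,\ 2h-d_L\},
\end{equation}
the last two terms covering the cases $h^0(L)\le1$ and $h^1(L)\le1$. If a linear series of degree $m$ maps $C$ onto a non-degenerate curve on a quadric of rank at most $4$, then the rulings give
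\begin{equation}\label{quadric}
m\ge2d_1\ge2c+4.
\end{equation}
A \emph{subpencil} of a bundle is a line subbundle with $h^0\ge2$. Bundles computing $\Cl_2(C)$ are generated, and bundles computing $\Cl_3(C)$ are generically generated \cite[Corollary 2.6 and Theorem 3.3]{gen}.

\begin{lem}\label{pr}
Let $F$ be a bundle of rank $2$ and let $t\ge1$.
\begin{enumerate}
\item[(i)] Suppose that $W\subset H^0(F)$ has dimension $2+t$ and that no $2$-dimensional subspace of $W$ generates a subsheaf of rank $1$. Then $h^0(\det F)\ge2t+1$, and so $d_F-2t\ge\min\{c+2t,h\}$.
\item[(ii)] If $F$ is semistable, $d_F\le2h$ and $F$ has a subpencil, then $\Gamma(F)\ge2c$.
\item[(iii)] If $F$ is semistable and $\min\{h^0(F),h^1(F)\}=2+t$, then $\Gamma(F)\ge\min\{2c,c+2t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the lemma of Paranjape and Ramanan \cite[Lemma 3.9]{pr}: the kernel of $\wedge^2W\to H^0(\det F)$ meets the $(2t+1)$-dimensional cone of decomposable tensors only in $0$. Part (ii) is \cite[Lemma 2.3]{ln}. For (iii), apply (i) and (ii) to $F$ or $K_C\otimes F^*$.
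\end{proof}

\begin{lem}\label{enlarge}
If $P$ is semistable of rank $2$ with $d_P\le2h$ and $h^0(P)\ge2+t\ge5$, then $b\le\lceil\frac32d_P\rceil-2t$.
\end{lem}

\begin{proof}
Let $L$ be an effective line bundle of degree $\lceil\frac12d_P\rceil$. There is a semistable extension of $L$ by $P$ to which a non-zero section of $L$ lifts. For even $d_P$ take $P\oplus L$, and for odd $d_P$ see \cite[Lemmas 3.1 and 3.2]{gen}.
\end{proof}

The last part of the next lemma extends \cite[Lemma 3.3]{index3}, which assumes $\Cl_2(C)=c\le6$.

\begin{lem}\label{maxline}
Suppose that $E$ contributes to $\Cl_3(C)$ and $\Gamma(E)<3c$. Let $k=h^0(E)$ and let $L$ be a line subbundle of maximal degree $\ell$.
\begin{enumerate}
\item[(i)] For every effective divisor $Z$ of degree $[k/3]-1$, some non-zero section of $E$ vanishes on a divisor strictly containing $Z$. Hence $\ell\ge[k/3]$.
\item[(ii)] $h^0(E/L)\ge5$.
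\item[(iii)] If $\Gamma(E)<2c+6$, then $\ell<c$. In this case $E$ has no subpencil and $k<3c$.
\end{enumerate}
\end{lem}

\begin{proof}
If a line subbundle $L'$ had $h^0(L')\ge\frac k3$, it would contribute to $\Cl(C)$ with $\gamma(L')\le\gamma(E)<c$, which is impossible. So $h^0(E/L)>\frac{2k}3\ge4$, proving (ii). It follows also that $E\not\simeq\cO_C(Z)^{\oplus3}$. Since $h^0(E(-Z))\ge3$, this proves (i).

For (iii), suppose that $\ell\ge c$ and put $P=E/L$. Then $\Gamma(L)\ge c$ by \eqref{line}, so $\Gamma(P)<\min\{2c,c+6\}$. Since $d_P\le3h-\ell$, we get
$$2h^1(P)=4h-d_P-\Gamma(P)+4\ge c+5.$$
By (ii) and Lemma \ref{pr}(iii), $P$ is not semistable. Let $M\subset P$ be a line subbundle with $d_M>d_N$, where $N=P/M$. The semistability of $E$ gives
$$c\le\mu(E)\le d_N<d_M\le2\mu(E)-\ell\le2h-c.$$
So $\Gamma(P)\ge2c$ by \eqref{line}, a contradiction.
\end{proof}

Finally, for a generated line bundle $H$ with $h^0(H)=3$, we write $E_H$ for the dual of the kernel of $H^0(H)\otimes\cO_C\to H$. It is a generated bundle of rank $2$ and determinant $H$ with $h^0(E_H)\ge3$ and $h^0(E_H^*)=0$.

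\section{Lower and upper bounds}\label{bounds}

Throughout this section $c\ge2$.

\begin{prop}\label{proplower}
$b\ge a+2$.
\end{prop}

\begin{proof}
Since $a+2\le3c$, we may assume that $b<3c$. Let $E$ compute $\Cl_3(C)$, let $L$ be as in Lemma \ref{maxline} and put $P=E/L$. Then $\ell\ge2$, so $\Gamma(L)\ge2$ by \eqref{line}, and $h^0(P)\ge5$.

Suppose that $P$ is semistable. If $h^1(P)\ge4$, then $\Gamma(P)\ge a$. If $h^1(P)\le3$, then $\Gamma(P)\ge4h-d_P-2\ge h\ge a$. In both cases $b\ge a+2$.

Otherwise there is a line subbundle $M\subset P$ with quotient $N$ such that $d_M>d_N\ge\mu(E)\ge\ell$. The inverse image $F\subset E$ of $M$ has $\ell<\mu(F)\le h$, so it is stable. Since $d_N<\frac32h$, we have $2h-d_N>c$, and \eqref{line} gives $\Gamma(N)\ge\min\{c,d_N\}\ge2$. If $h^0(F)\ge4$, then $\Gamma(F)\ge a$ and we are done. If $h^0(F)\le3$, then $h^0(N)\ge3$. So $d_N\ge c+2$ and $\Gamma(N)\ge c$, while $\Gamma(F)\ge d_F-2\ge d_M>c+2$. Hence $b>2c+2\ge a+2$.
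\end{proof}

\begin{lem}\label{trisecant}
If $C$ has a line bundle $L$ of degree $m\ge9$ with $h^0(L)\ge5$, then $d_2\le m-3$.
\end{lem}

\begin{proof}
Otherwise $h^0(L)=5$ and every effective divisor of degree $3$ imposes independent conditions on $|L|$. So $L$ embeds $C$ in $\PP^4$ without trisecant lines. The virtual number of trisecants is $\binom{m-2}3-g(m-4)$ \cite[Chapter VIII, \S4]{acgh}, so $g=\frac16(m-2)(m-3)$. Thus $C$ attains Castelnuovo's bound and lies on a cubic surface in $\PP^4$ \cite[Chapter III, \S2]{acgh}. This surface is ruled by lines, which cut out a pencil of degree at most $2$ on $C$. This contradicts $c\ge2$.
\end{proof}

\begin{prop}\label{propupper}
$b\le2a-2$.
\end{prop}

\begin{proof}
Since $b\le3c$, we may assume that $2a\le3c+1$. Then $a<2c$, so $a\ge c+4$ and $c\ge7$. Let $F$ compute $\Cl_2(C)$, with $h^0(F)=2+t$. By Lemma \ref{pr}, $F$ has no subpencil and $a\ge c+2t$. If $t\ge3$, then Lemma \ref{enlarge} gives
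$$b\le\tfrac32a+t+\tfrac12\le2a-\tfrac12(c-1)<2a-2.$$

So let $t=2$ and $m=d_F=a+4$. By Lemmas \ref{pr}(i) and \ref{trisecant}, $d_2\le m-3$. Let $H$ be a line bundle of degree $d_2$ with $h^0(H)=3$. Every quotient line bundle of $F\oplus E_H$ is generated and non-trivial, so it has $h^0\ge2$ and degree at least $c+2$.

In particular, since $F$ has no subpencil, every non-zero map $E_H\to F$ is injective. So the quadratic map
$$\det:\Hom(E_H,F)\to H^0(\det F\otimes H^*)$$
vanishes only at $0$. Its target has dimension at most $1$, because $m-d_2\le a-c<d_1$. Hence $\dim\Hom(E_H,F)\le1$.

Fix $p\in C$ and a non-zero section $\xi_2$ of $E_H$ vanishing at $p$. Since $h^0(F(-p))\ge2$, there is a section $\xi_1$ of $F$ vanishing at $p$ with
\begin{equation}\label{choice}
\xi_1\notin\Hom(E_H,F)\,\xi_2.
\end{equation}
Let $L_0\subset F\oplus E_H$ be the line subbundle spanned by $(\xi_1,\xi_2)$. It has positive degree, and $h^0(L_0)=1$ since it injects into $F$. So $E=(F\oplus E_H)/L_0$ has
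$$h^0(E)\ge6,\qquad d_E\le2m-4=2a+4\le3c+5\le3h.$$
If $E$ is semistable, then $b\le d_E-6\le2a-2$.

Suppose that $E$ is not semistable. Since $\mu(E)<c+2$, no quotient line bundle destabilises it. So it has a quotient $P$ of rank $2$ with $\mu(P)<\mu(E)$, and $P$ is stable for the same reason. The map $F\to P$ is non-zero because $\xi_2\ne0$. Its image cannot have rank $1$, since it would then have degree at least $c+2>\mu(P)$. So $F\to P$ is injective. If $h^0(P)=4$, this map is an isomorphism, since $P$ is generated. Then $E_H\to P\simeq F$ sends $\xi_2$ to $-\xi_1$, contradicting \eqref{choice}. So $h^0(P)\ge5$, and Lemma \ref{enlarge} again gives $b\le d_E-6$.
\end{proof}

The two propositions together give the following theorem.

\begin{theorem}\label{thmbounds}
If $\Cl(C)\ge2$, then
$$\frac{2\Cl_2(C)+2}3\le\Cl_3(C)\le\frac{4\Cl_2(C)-2}3.$$
\end{theorem}

\section{Curves on K3 surfaces}\label{k3}

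Let $C$ be a smooth ample curve on a K3 surface $S$, so that $C^2=2h$. Degrees, slopes and stability on $S$ are taken with respect to $C$. The Mukai vector of a sheaf $A$ is $v(A)=(r,N,s)$, where $r=\rk A$, $N=c_1(A)$ and $s=\chi(A)-r$. For any such triple $v$ we put
$$y:=N\cdot C,\qquad\psi:=y-2r-2s.$$
We write $s(A)$, $y(A)$ and $\psi(A)$ when we need to specify the sheaf. These numbers are additive in exact sequences.

We call $v$ \emph{admissible} if $r\ge1$ and $2rs\le N^2+2$. The vector of a stable sheaf is admissible. If $v$ is admissible, then so are
$$v^\vee:=(r,\ rC-N,\ s+rh-y)$$
and, when $s\ge1$, the vector $(s,N,r)$. All three have the same $\psi$. The Hodge index theorem gives $N^2\le y^2/2h$. For admissible $v$ and real $\rho>0$,
\begin{equation}\label{rho}
\psi\ge y-2\rho-\frac{N^2+2}\rho\qquad\text{if }\rho=r\text{ or }\rho\le\min\{r,s\},
\end{equation}
since then $(r-\rho)(s-\rho)\ge0$.

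We need three standard facts.
\begin{enumerate}
\item[(K1)] Let $C$ be a class of positive square in an even lattice of signature $(1,1)$ or $(1,2)$. Suppose that no class $N$ has $(N^2,N\cdot C)=(-2,0)$ or $(0,1)$. Then the lattice is the Picard lattice of a K3 surface on which $C$ is the class of a smooth ample curve \cite[Chapters 2, 8 and 14]{huy}.
\item[(K2)] If $\Cl(C)<[h/2]$, then there is a class $N$ with $y>0$, $0\le2N^2\le y$ and $\Cl(C)=N\cdot(C-N)-2$ (\cite{gl} and \cite[Lemma 8.3]{kn}).
\item[(K3)] Every admissible vector is the Mukai vector of a semistable sheaf \cite[Chapter 10, Theorem 2.7]{huy}.
\end{enumerate}

The construction in the first part of the next lemma is that of \cite{gmn,fo}.

\begin{lem}\label{exist}
Let $D$ be a nef class with $D^2=6$ and $m:=D\cdot C<\min\{2c+4,2h\}$.
\begin{enumerate}
\item[(i)] $a\le m-4$.
\item[(ii)] Let $(3,N,s)$ be admissible with $s\ge3$ and $0<y<\min\{3c+6,2h\}$. Suppose that no class $M\ne D$ has $M^2\ge0$ and $0<M\cdot C\le\frac23y$. Then $b\le y-2s$.
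\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $h^0(D)=5$, $h^0(2D)=14$ and $h^0(D-C)=0$. So $|D|$ maps $C$ onto a non-degenerate curve on a quadric in $\PP^4$. By \eqref{quadric} the quadric is smooth, so it is a hyperplane section of the Grassmannian $G(2,4)$. Let $F$ be the pull-back to $C$ of the universal quotient bundle; then $d_F\le m$. Since the image of $C$ does not lie in a plane, $h^0(F)\ge4$ and $F$ has no trivial quotient. So every quotient line bundle has degree at least $c+2>\frac m2$, and $F$ is stable with $\Gamma(F)\le m-4$.

(ii) Taking the double dual of the sheaf given by (K3), we obtain a semistable bundle $Q$ on $S$ of rank $3$ with $c_1(Q)=N$ and $h^0(Q)\ge3+s$. Suppose that $W\subset H^0(Q)$ generates a subsheaf $R$ with $\rk R<\min\{3,\dim W\}$. Then $c_1(R)$ is non-zero, moves without fixed components and has degree at most $\frac y3\rk R$. So $c_1(R)=D$. Since $m\ge d_4>\frac y3$, we have $\rk R=2$. Thus any two independent sections of $Q$ generate a subsheaf of rank $2$. The argument of Lemma \ref{pr}(i) now gives $2\dim W-3\le h^0(D)=5$. Thus any five independent sections generate a subsheaf of rank $3$.

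Put $E=Q|_C$, so that $H^0(Q)\subset H^0(E)$. If $E$ is semistable, we are done. For a quotient bundle $B$ of $E$, let $Q_B$ be the kernel of $Q\to B$. If $\rk B=1$, then $Q_B$ has negative degree, so $h^0(Q_B)\le4$. Hence $h^0(B)\ge2$ and $d_B\ge c+2>\mu(E)$. So an unstable $E$ has a stable quotient $B$ of rank $2$ with $\mu(B)<\mu(E)$. Two independent sections of $Q_B$ would give a non-zero section of $(\wedge^2Q)(-C)$, which is semistable of negative slope. Hence $h^0(B)\ge2+s$ and Lemma \ref{enlarge} applies.
\end{proof}

Now let $E$ be a generically generated semistable bundle on $C$ of rank $n$ and slope $\mu\le h$. Put $V=H^0(E)$ and $k=\dim V$, and let $E_0\subset E$ be the subsheaf generated by $V$. The dual of the kernel of $V\otimes\cO_S\to E_0$ is a vector bundle, and it is an extension of $K_C\otimes E_0^*$ by $V^*\otimes\cO_S$. The inverse image in it of $K_C\otimes E^*$ is a torsion-free sheaf $G$ with
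$$0\to V^*\otimes\cO_S\to G\to K_C\otimes E^*\to0.$$
It satisfies $\Hom(G,\cO_S)=0$ and
\begin{equation}\label{vG}
v(G)=(k,\ nC,\ h^1(E)),\qquad\psi(G)=2\Gamma(E)-4n.
\end{equation}

Choose a filtration $0=G_0\subset\dots\subset G_l=G$ whose \emph{factors} $A_i=G_i/G_{i-1}$ are torsion-free and stable, with non-increasing slopes. Write $v(A_i)=(r_i,N_i,s_i)$ and $y_i=y(A_i)$. The slopes are at most $2h$, since $G(-C)\subset V^*\otimes\cO_S$. They are positive, since $A_l$ is generically generated and is not $\cO_S$.

Let $\lambda_i$ be the length of $A_i^{**}/A_i$, so that $\psi(A_i)=\psi(A_i^{**})+2\lambda_i$, and put $\Lambda_i=\lambda_1+\dots+\lambda_i$. Let $B_i$ be the image of $G_i$ in $K_C\otimes E^*$. We write $n_i$ for the rank of $B_i$ on $C$ and $q_i$ for the rank of $G_i$.

\begin{lem}\label{steps}
\begin{enumerate}
\item[(i)] $n_i\le q_i$, $y(G_i)\le2hn_i$ and $s(G_i)\le h^0(B_i)$.
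\item[(ii)] If $n_i=q_i$, then $y(G_i)\le q_i(2h-\mu)+\Lambda_i$.
\item[(iii)] Suppose that $n=n_{l-1}=3$ and that $E$ has no subpencil. Then $s_l\ge2$, and $s_l=2$ implies $r_l\le\frac h2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first inequality holds because $B_i$ is a quotient of $G_i|_C$. The sheaf $T_i=G_i\cap(V^*\otimes\cO_S)$ has rank $q_i$ and degree $y(G_i)-2hn_i$. As a subsheaf of a trivial bundle, it has non-positive degree and $h^0(T_i)\le q_i$. Since $H^2(G_i)=0$, we have
\begin{equation}\label{chi}
q_i+s(G_i)\le h^0(T_i)+h^0(B_i),
\end{equation}
which gives the last inequality.

(ii) In this case $B_i$ is $G_i|_C$ modulo torsion. This is a subsheaf of $G_i^{**}|_C$ of colength at most $\Lambda_i$. Now use the semistability of $K_C\otimes E^*$.

(iii) Put $U=H^0(T_{l-1})\subset V^*$ and $e=q_{l-1}-\dim U$. By \eqref{vG} and \eqref{chi}, $e\le s_l$. The map $G(-C)\to V^*\otimes\cO_C$ has image $E^*$, embedded by the dual of the evaluation map. Since $G_{l-1}(-C)\subset T_{l-1}$ and $n_{l-1}=3$, the image of $T_{l-1}$ in $V^*\otimes\cO_C$ contains $E^*$ at the generic point. So $E^*\to(V^*/U)\otimes\cO_C$ has rank at most $e$. In other words, the subspace $U^\perp\subset V$, of dimension $r_l+e$, generates a subsheaf of $E$ of rank at most $e$. Since $E$ has no subpencil, $e\ge2$. If $e=2$, we obtain a subbundle $F$ of rank $2$ with $h^0(F)\ge2+r_l$. Then $2h\ge d_F\ge\min\{c+4r_l,h+2r_l\}$ by Lemma \ref{pr}(i).
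\end{proof}

\section{Curves with minimal rank-2 Clifford index}\label{minimal}

We consider the following pairs of integers $(g,c)$; Lemma \ref{curves} will show that $c$ is indeed the Clifford index of our curves.
\begin{enumerate}
\item[(I)] $11\le g\le24$ and $c=[h/2]$, or $g\in\{26,27\}$ and $c=11$.
\item[(II)] $g\ge25$ and $c=[h/2]$.
\end{enumerate}
So $5\le c\le11$ in case (I) and $c\ge12$ in case (II). Put $m=c+8$ and consider the lattice $\ZZ C\oplus\ZZ D$ with $C^2=2h$, $C\cdot D=m$ and $D^2=6$. For a class $N$, let $u$ denote the coefficient of $D$. Then
$$N^2=\frac{y^2}{2h}-u^2\delta,\qquad\text{where }\delta:=\frac{m^2}{2h}-6.$$
When $c=[h/2]$, we have $h\le2c+1$ and hence
\begin{equation}\label{delta}
9\delta\ge c+2,\qquad6\delta\ge c;
\end{equation}
these follow from $5c^2-82c+464\ge0$ and $(c-12)(c-13)\ge0$ respectively. For the two other pairs, $\delta\ge\frac{49}{52}$. Note also that $(C-2D)^2=2h-4c-8<0$ when $c=[h/2]$.

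\begin{lem}\label{lattice}
If $0<y<2h$, then $N\cdot(C-N)\ge c+2$, unless $c\le9$ and $N$ is $2D$ or $C-2D$. In case (II) equality holds only for $N=D$ and $N=C-D$.
\end{lem}

\begin{proof}
We have $u\ne0$ and $N\cdot(C-N)>u^2\delta$. Replacing $N$ by $C-N$, we may assume that $u>0$. If $u=1$, then $N=D$ and $N\cdot(C-N)=c+2$. If $u=2$, then either $N=2D$, with $N\cdot(C-N)=2c-8$, or $h<m$ and $N=2D-C$. In the latter case $c\le7$, $h\le\min\{2c+1,c+7\}$ and $N\cdot(C-N)=6c+24-4h\ge c+2$. For $u\ge3$ and $c=[h/2]$ we use \eqref{delta}. For the two other pairs, $16\delta>13$, and $u=3$ gives $N=3D-C$ with $N\cdot(C-N)=117-4h\ge13$.
\end{proof}

\begin{lem}\label{curves}
There is a K3 surface with this Picard lattice on which $C$ is the class of a smooth ample curve. For any such curve, $D$ is nef, $\Cl(C)=c$ and $a=c+4$.
\end{lem}

\begin{proof}
A non-zero class with $y=0$ has $|u|\ge2$, so $N^2\le-4\delta<-2$. By Lemma \ref{lattice}, no class has $N^2=0$ and $y=1$. So (K1) applies. The bundle $\cO_C(D)$ has degree $m$, $h^0\ge5$ and $h^1\ge2$, so $\Cl(C)\le c$. If the inequality were strict, the class given by (K2) would have $y\le2c+2<2h$ and would contradict Lemma \ref{lattice}; the two exceptions there do not satisfy $0\le2N^2\le y$. Now $d_4\ge m$ by \eqref{basic}, so $|D|$ has no fixed component and $D$ is nef. Finally $a=c+4$ by Lemma \ref{exist}(i) and \eqref{basic}.
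\end{proof}

In case (II), put $\beta=2h-m-2\left[\frac{h-c-4}3\right]$ for $g\ge26$ and $\beta=\infty$ for $g=25$. Most of this section is taken up by the proof of the following proposition.

\begin{prop}\label{main}
In case (I), $b>\frac32c+6$. In case (II), $b\ge\min\{2c+6,\beta\}$.
\end{prop}

We assume that the proposition is false and put
$$\ep:=\tfrac b3-2,\qquad\nu:=\ep+4,\qquad\sigma:=\tfrac12(h-\ep-2).$$
Then $3\ep$ is an integer, and it is positive by Proposition \ref{proplower}. In case (I) we have $\ep\le\frac c2\le\frac h4$ and $h\ge10$. In case (II) we have $3\ep<\min\{2c,\beta-6\}\le h$ and $h\ge24$. In both cases it follows that
\begin{equation}\label{num}
h>2\ep+5,\quad\sigma>2,\quad3\nu\le2h,\quad4\nu\le2h+c+4.
\end{equation}
The sheaf $G$ attached to a bundle computing $\Cl_3(C)$ has $\psi(G)=6\ep$. We shall show that its factors contribute more than this.

We begin with estimates for Mukai vectors. Call an admissible vector \emph{reduced} if $r\le s$ and $0<y\le rh$. For a reduced vector, $1\le\rho\le r$ and $0\le y_0\le\min\{y,\rho h\}$, we have
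\begin{equation}\label{Phi}
\psi\ge\Phi_\rho(y_0):=y_0-2\rho-\frac1\rho\left(\frac{y_0^2}{2h}+2\right).
\end{equation}
Indeed, $\Phi_\rho$ is increasing on $[0,\rho h]$, so this follows from \eqref{rho} if $y\le\rho h$. If $y>\rho h$, apply \eqref{rho} with $y/h$ in place of $\rho$ and note that $\Phi_\rho(\rho h)=\rho(\frac h2-2)-\frac2\rho$ increases with $\rho$.

\begin{lem}\label{reduced}
Let $v$ be reduced.
\begin{enumerate}
\item[(i)] $\psi>\min\{r,3\}\ep$ unless $r=s=2$. If $r=s=2$, then $\psi\ge2\ep$ or $v=(2,D,2)$.
\item[(ii)] If $r\ge3+j$ and $s\ge3+j\sigma$ for some $j\ge1$, then $\psi>(3+j)\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $y\ge2h$, so that $r\ge2$. If $r=2$, then $\psi\ge\Phi_2(2h)=h-5>2\ep$. If $r\ge3$, then $\psi\ge\Phi_3(2h)=\frac13(4h-20)$, which exceeds $3\ep$ for $h\ge11$. For $h=10$ we have $3\ep\le7$, and it remains to exclude $\psi=7$. In that case $y<3h$, since $\Phi_3(3h)>8$, and $y$ is odd, so $u\ne0$. Then \eqref{rho} gives $\psi\ge\Phi_3(2h)+\frac\delta3=\frac{20}3+\frac{49}{60}>7$.

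Now let $y<2h$. If $N=2D$, then $y>h$, so $r\ge2$. Since $rs\le13$, we get $r+s\le8$ and $\psi\ge2c>3\ep$. Otherwise, as $N^2\ge2rs-2\ge0$, Lemma \ref{lattice} gives
\begin{equation}\label{cliffbound}
\psi\ge N\cdot(C-N)-4+2(r-1)(s-1)\ge c-2+2(r-1)(s-1).
\end{equation}
This proves (i) when $r=1$. It also proves (i) in case (I), where $c+6>\frac32c$.

In case (II) with $r\ge2$, three possibilities remain. If $N=D$, then $v=(2,D,2)$. If $N=C-D$, then $rs\le h-c-4$. For $r=2$ this gives $\psi\ge h-8\ge\frac43c>2\ep$. For $r\ge3$ it gives $g\ge26$ and $3(r+s-3)\le h-c-4$, so $\psi\ge\beta-6>3\ep$. Finally let $|u|\ge3$. For $r=2$, \eqref{cliffbound} and \eqref{delta} give $\psi>9\delta-2\ge\frac43c$. For $r\ge3$ we have $N^2\ge16$, so
$$y\ge y_0:=\sqrt{2h(16+9\delta)}=\sqrt{9m^2-76h}\ge2m.$$
By \eqref{rho}, $\psi\ge\Phi_3(y_0)+3\delta=y_0-12>2c$.

(ii) Put $\rho=3+j$, $R=3+j\sigma$ and $y_0=2\rho+2R+\rho\ep=jh+3\nu\le\rho h$. Then
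\begin{align*}
4h(\rho R-1)-y_0^2&=(j^2+6j)h(h-2\ep-4)+32h-9\nu^2\\
&\ge7h^2-14h\nu+60h-9\nu^2.
\end{align*}
This is at least $\frac{47}{16}h^2-14h-144>0$ in case (I), and at least $\frac43h^2-20h-144>0$ in case (II). Since $y^2\ge4h(rs-1)$, it follows that $y>y_0$ and $\psi\ge\Phi_\rho(y_0)>y_0-2\rho-2R=\rho\ep$.
\end{proof}

\begin{cor}\label{range}
Let $v$ be admissible with $0<y\le r(2h-\nu)$, and suppose that $y\ge r\nu$ or $s>r$. Then $\psi\ge\min\{r,3\}\ep$. Equality implies that $r=2$ and $y\in\{2\nu,4h-2\nu\}$.
\end{cor}

\begin{proof}
Passing to $v^\vee$ if necessary, we may assume that $y\le rh$. If $s>r$, apply Lemma \ref{reduced}(i). If $s\le r$, then $\psi\ge y-4r\ge r\ep$. Equality here requires $s=r$ and $y=r\nu$, and then Lemma \ref{reduced}(i) applies again.
\end{proof}

Now let $E$ compute $\Cl_3(C)$. It is generically generated, and it has no subpencil by Lemma \ref{maxline}. We use the notation of Section \ref{k3} and put $\tau:=\frac12(2h-\mu-\ep-2)\ge\sigma$. Since $2k=3(\mu-\ep)$ and $k\ge6$, we have
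\begin{equation}\label{totals}
\mu\ge\nu,\quad2k\le3(h-\ep),\quad\psi(G)=6\ep,\quad s(G)=3+3\tau.
\end{equation}

\begin{lem}\label{bottom}
\begin{enumerate}
\item[(i)] If $n_i\le2$, then $s(G_i)\le3\tau$.
\item[(ii)] $s_l\ge2$, and $y_i-2r_i\ge\frac{\ep+2}{h+2}\,y_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\ep'=\min\{\ep,\frac c2\}$. We claim that a semistable bundle $B$ of rank at most $2$ and slope at most $2h-\mu$ has $2h^0(B)\le(2h-\mu-\ep')\rk B$. If $h^0(B)$ and $h^1(B)$ are both at least $2\rk B$, this follows from $\gamma(B)\ge\frac c2+2$. If $h^0(B)<2\rk B$, it follows from $h\ge\nu$. If $h^1(B)<2\rk B$, it follows from Riemann--Roch and $\mu\ge\nu$.

Applying the claim to the Harder--Narasimhan factors of $B_i$, we get $h^0(B_i)\le2h-\mu-\ep'$. By Lemma \ref{steps}(i), the integer $s(G)-s(G_i)$ is at least $\frac12(h-3\ep+2\ep')\ge\frac c2>2$.

(ii) If $s_l\le2$, then $n_{l-1}=3$ by (i). So Lemma \ref{steps}(iii) gives $s_l\ge2$. Together with \eqref{totals} it also gives $2r_l\le j(h-\ep)$, where $j=\min\{s_l,3\}$.

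The required inequality is a lower bound for the slope of $A_i$, so it suffices to prove it for $i=l$. If $s_l\ge r_l$, then $N_l^2\ge r_l^2$ and the slope is at least $\sqrt{2h}>4$, which is enough. So let $s_l<r_l$. If $y_l\ge j(h+2)$, the inequality follows from the bound for $r_l$. Otherwise Corollary \ref{range} applies to $(j,N_l,r_l)$, since $h+2<2h-\nu$, and gives $y_l-2r_l\ge j(\ep+2)$.
\end{proof}

Call a factor \emph{high} if its slope exceeds $2h-\nu$, and \emph{low} if its slope is less than $\nu$. The high factors form a step $G^+$ of the filtration. By a \emph{block} we mean either $G^+$, if it is non-zero, or a factor which is not high. The \emph{weight} $w$ of a block is defined as follows. If the block is not low, $w$ is its rank. If it is low, $w=\max\{0,\min\{r,s\}\}$, except that $w=1$ when $v=(2,D,2)$.

\begin{lem}\label{blocks}
\begin{enumerate}
\item[(i)] If $G^+=G_i\ne0$, then $q_i\le3$, $\psi(G^+)\ge q_i\ep+\Lambda_i$ and $\Lambda_i\ge y(G^+)-q_i(2h-\nu)>0$.
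\item[(ii)] Every block has $\psi\ge\min\{w,3\}\ep$. Equality is possible only for a factor of rank $2$ and slope $\nu$ or $2h-\nu$. A low block with $w\le2$ has $s\le w$, unless $v=(2,D,2)$.
\item[(iii)] If $G_i\supset G^+$ has no low factor and $q_i\le3$, then $s(G_i)\le q_i\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $n_i<q_i$. By Lemma \ref{steps}(i), the slope of $G^+$ is at most $\frac43h\le2h-\nu$ unless $(n_i,q_i)=(3,4)$. In that case we note that $N_l^2\ge2$, so $y_l\ge c+4$ by Lemma \ref{lattice}. Then $y(G^+)\le6h-c-4\le4(2h-\nu)$ by \eqref{num}. Both conclusions contradict the definition of $G^+$. So $n_i=q_i\le3$, and Lemma \ref{steps}(ii) gives the bound for $\Lambda_i$.

For a high factor $A$, the vector $v(A^{**})^\vee=(r,N',s')$ has degree $y'=2hr-y(A)$ in $[0,r\nu)$. If $s'>r$, it is reduced and Lemma \ref{reduced}(i) gives $y'>r\nu$, which is false. So $s'\le r$ and $\psi(A^{**})\ge r(2h-4)-y(A)$. Adding up and using Lemma \ref{steps}(ii), we get $\psi(G^+)\ge q_i(\mu-4)+\Lambda_i\ge q_i\ep+\Lambda_i$.

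(ii) For blocks which are not low, use (i) and Corollary \ref{range}. Consider a low factor. If $v=(2,D,2)$, then $\psi=c>\ep$. For any other vector with $r\le s$, we have $\psi<r\ep$, so Lemma \ref{reduced}(i) gives $w=r>3$ and $\psi>3\ep$. If $s\le0$, then $\psi>0$ by Lemma \ref{bottom}(ii). Finally let $1\le s<r$. If $y>s(h+2)$, then $\psi>s\ep$ by Lemma \ref{bottom}(ii). Otherwise we apply Corollary \ref{range} to $(s,N,r)$. Equality cannot hold, since it would give $2\nu<y\le2h+4<4h-2\nu$.

(iii) By (i) and Corollary \ref{range}, applied to the double duals of the factors, $\psi(G_i)\ge q_i\ep+\Lambda_i$. If $n_i=q_i$ or $n_i<q_i\le2$, then Lemma \ref{steps} gives $y(G_i)\le q_i(2h-\mu)+\Lambda_i$. Hence $2s(G_i)=y(G_i)-2q_i-\psi(G_i)\le2q_i\tau$. If $n_i<q_i=3$, use Lemma \ref{bottom}(i).
\end{proof}

\begin{lem}\label{last}
The factor $A_l$ is low and $v(A_l)=(2,D,2)$.
\end{lem}

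\begin{proof}
Suppose not. If there are any low blocks, then $A_l$ is one of them. By Lemmas \ref{bottom}(ii) and \ref{blocks}(ii), it then has weight at least $2$, and $s_l=2$ if the weight is $2$.

Assume first that all weights are at most $2$. Since $\psi(G)=6\ep$, the total weight is at most $6$. If there is no low block, the total weight is $k\ge6$, so equality holds in Lemma \ref{blocks}(ii) for every block. Thus there are three factors, with slopes in $\{\nu,2h-\nu\}$ adding up to $3h$. This is impossible, since $\nu<h$. If there is a low block, the total weight is at most $5$. So the blocks which are not low have total rank $q\le3$, and Lemma \ref{blocks} gives
$$s(G)\le q\tau+2+2(3-q)<3+3\tau,$$
contradicting \eqref{totals}.

So some block $A$ has weight at least $3$. Write $v=(r,N,s)$ for its vector. Then $\psi(A)>3\ep$, the other blocks have total weight $3-j$ for some $j\in\{1,2,3\}$, and
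\begin{equation}\label{budget}
\psi(A)\le(3+j)\ep.
\end{equation}

We claim that $r\ge3+j$ if $A$ is not low. This is clear if there are no low blocks. If there are, then $j=1$, every block other than $A$ is low, and $s\ge s(G)-2>3\tau$. So $r\ge4$ by Lemma \ref{blocks}(iii). The claim shows in particular that $A\ne G^+$, so $v$ is admissible.

\emph{Case $y\le rh$.} Every other block following $A$ which is not low has slope at most $h$, and hence $s$-component at most $w\sigma$ by Lemma \ref{blocks}(ii). Every other low block has $s$-component at most $2w$. To the remaining blocks we apply Lemma \ref{blocks}(iii). Altogether
$$s\ge s(G)-(3-j)\tau\ge3+j\sigma.$$
If $A$ were low with $r\le2+j$, we would get
$$\psi(A)<r(\ep+2)-2s\le2\ep-2-j(h-2\ep-4)<3\ep.$$
So $r\ge3+j$ in any case. If $r\le s$, then Lemma \ref{reduced}(ii) contradicts \eqref{budget}. If $s<r$ and $y\le sh$, the same lemma applies to $(s,N,r)$. If $y>sh$, then \eqref{totals} gives
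$$\psi(A)>s(h-2)-2k\ge3\ep-6+j\sigma(h-2)>(3+j)\ep,$$
again contradicting \eqref{budget}.

\emph{Case $y>rh$.} By Lemma \ref{blocks}(ii), every other block has degree at least $w\nu$, so $y\le6h-(3-j)\nu$. The third component $s'$ of $v^\vee$ therefore satisfies
$$2s'=(2h-2)r-y-\psi(A)\ge6+j(2h-6-2\ep)\ge6+2j\sigma.$$
The degree of $v^\vee$ lies in $[r\nu,rh)$. If $s'<r$, then $\psi(A)>r\ep$. If $s'\ge r$, then Lemma \ref{reduced}(ii) applies to $v^\vee$. Both conclusions contradict \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{last}, $\frac m2<\nu$, that is $\ep>\frac c2$. This is already a contradiction in case (I). So we are in case (II), with $c\ge12$ and $3\ep\le2c-1$. From now on we consider only the blocks other than $A_l$. They have slopes at least $\frac m2$, total rank at least $4$ and total first Chern class $3C-D$, and
\begin{equation}\label{rest}
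\textstyle\sum\psi=6\ep-c\le3c-2.
\end{equation}

We claim that each of them has $\psi\ge c-2$, with equality only if $r=1$ and $N\in\{D,C-D\}$. If $r=1$ and $y<2h$, then $\psi\ge N\cdot(C-N)-4$ and we use Lemma \ref{lattice}. If $r=1$ and $y=2h$, then $\psi\ge\ep+\nu>c$ by Lemma \ref{blocks}(i). If $w\ge2$, then $\psi\ge2\ep>c$. In the remaining case $r\ge2$ and $s\le r$, so $\psi\ge r(\frac m2-4)\ge c$.

Suppose that some block $A$ has $\psi>3\ep$. The others then contribute at most $c-2$ to \eqref{rest}. By the claim, $A$ satisfies one of the following:
\begin{itemize}
\item $N=3C-D$, $r\ge4$, $\psi\le3c-2$;
\item $N=3C-2D$, $r\ge3$, $\psi\le2c$;
\item $N=2C$, $r\ge3$, $\psi\le2c$.
\end{itemize}
In the first case $A\ne G^+$ because of its rank. In the others $A\ne G^+$ because its slope is at most $2h-\frac23m<2h-\nu$. So $\psi\ge y-2r-(N^2+2)/r$ by \eqref{rho}. This bound is concave in $r$, and $r\le2y/m<24$. At the smallest value of $r$ it equals
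$$\tfrac32h+\tfrac12m-10,\qquad2m-\tfrac{44}3,\qquad\tfrac13(4h-20)$$
respectively, and at $r=24$ it is at least $\frac{11}3h-49$. Since $c\ge12$, these numbers exceed the stated upper bounds for $\psi$, a contradiction.

So all weights are at most $2$. By \eqref{rest} and the claim, there are at most three blocks. Those which are not low have total rank at least $3$, since otherwise Lemma \ref{blocks} would give $s(G)\le2\tau+8$, whereas $\tau\ge7$. As the total rank is at least $4$, one of them has rank $2$, and so has $\psi\ge2\ep$. Since $2\ep+2(c-2)>6\ep-c$, there are exactly two blocks. Both have rank $2$, neither is low, and both have
\begin{equation}\label{two}
\psi\le4\ep-c\le\tfrac13(5c-4).
\end{equation}

Call them $A$ and $A'$, in the order of the filtration. We have $y(A)\le4h-m$; this is clear if $A\ne G^+$, and follows from Lemma \ref{blocks}(i) and \eqref{two} if $A=G^+$. So the degree $y$ of $A'$ satisfies $2h\le y\le3h-\frac m2$. By \eqref{rho},
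$$\psi(A')\ge h-5-\frac{(y-2h)^2}{4h}+\frac{u^2\delta}2,$$
where $u$ refers to $c_1(A')$. If $u=0$, then $y=2h$ and $\psi(A')\ge2c-5$. If $|u|\ge2$, then, since $\delta\ge2$,
$$\psi(A')\ge\tfrac34h+\tfrac14m-\tfrac{23}4+\tfrac{15}8\delta\ge\tfrac74c.$$
If $|u|=1$, then $c_1(A')=C+D$ and $c_1(A)=2C-2D$. So $A\ne G^+$ and \eqref{rho} gives $\psi(A)\ge2c-1$. Each possibility contradicts \eqref{two}.
\end{proof}

\begin{theorem}\label{thmexact}
In case (II), $\Cl(C)=c$, $\Cl_2(C)=\frac c2+2$ and
$$3\Cl_3(C)=\min\{2c+6,\beta\}.$$
For $g\ge64$, this minimum is $2c+6=4\Cl_2(C)-2$.
\end{theorem}

\begin{proof}
By Lemma \ref{curves} and Propositions \ref{propupper} and \ref{main}, we need only show that $b\le\beta$ for $g\ge26$. We apply Lemma \ref{exist}(ii) to $\left(3,C-D,\left[\frac{h-c-4}3\right]\right)$, which has degree $2h-m\le3c-6$. Let $M$ be a class with $M^2\ge0$ and $0<M\cdot C\le2c-4$. Then $|u|\le2$, since otherwise $(M\cdot C)^2\ge18h\delta\ge6c^2$. Of the classes $D$, $C-D$, $2D$ and $C-2D$, only $D$ satisfies the conditions on $M$. So the lemma gives $b\le\beta$.

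The last statement follows from
\begin{equation}\label{beta}
\beta\ge\tfrac13(4h-c-16),
\end{equation}
since the right-hand side exceeds $2c+5$ for $g\ge64$.
\end{proof}

\begin{theorem}\label{thmgenus}
A curve of genus $g$ with $\Cl_3(C)>\Cl_2(C)$ exists if and only if $g\ge11$.
\end{theorem}

\begin{proof}
If $g\le10$, then $c\le4$, so $\Cl_2(C)=c\ge\Cl_3(C)$ by \eqref{basic}. For $11\le g\le24$ and for $g=26,27$, use case (I) of Proposition \ref{main}. For $g=25$ and $g\ge28$, use Theorem \ref{thmexact}, noting that $\beta>\frac32c+6$ for $g\ge28$ by \eqref{beta}.
\end{proof}

\begin{rem}
{\em The curves of Theorem \ref{thmexact} have $\Cl_3(C)=\Cl_2(C)=8$ for $g=26$, and $\Cl_3(C)=\frac{25}3<\frac{17}2=\Cl_2(C)$ for $g=27$. In both cases $\cO_C(C-D)$ has degree $c+18$ and $h^0\ge10$, so $\frac{d_9}3-2\le\Cl_2(C)$. The answer to \cite[Question 8.1]{ln} is therefore negative.}
\end{rem}

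\section{The pairs which occur}\label{pairs}

Let $m$ and $m'$ be integers with $m+4\le m'\le2m-4$. We take $m$ to be large; the constants implicit in $O(\cdot)$ do not depend on $m$ or $m'$. Put $h=[m^{3/2}]$ and $e=[m^{1/4}]$, and consider the lattice with basis $C,D,H$ and intersection matrix
$$\begin{pmatrix}2h&m&m'\\ m&6&e\\ m'&e&16\end{pmatrix}.$$
The plane spanned by $D$ and $H$ has signature $(1,1)$. The orthogonal projection $C_0$ of $C$ to this plane has
$$C_0^2=\frac{2emm'-16m^2-6m'^2}{e^2-96}\ge m^{7/4}>2h.$$
So the lattice has signature $(1,2)$. Let $\Sigma$ be the set of classes $uD+u'H$ with $u,u'\ge0$.

\begin{lem}\label{small}
Fix $T>0$. If $m$ is large enough, then every class $N\notin\Sigma$ with $0\le N\cdot C\le Tm$ has $N^2\le-e$.
\end{lem}

\begin{proof}
Write $N=zC+N_0$ with $N_0=uD+u'H$, and put $y=N\cdot C$. If $z\ne0$, then
$$N^2=2zy-2z^2h+N_0^2,\qquad N_0^2\le\frac{(y-2zh)^2}{C_0^2}=O(z^2m^{5/4}),$$
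so $N^2\le-h$. If $z=0$, then $uu'<0$. The bound on $y$ shows that $|u/u'|$ and $|u'/u|$ are at most $T+2$. Hence $N^2\le(22(T+2)-2e)|uu'|\le-e$.
\end{proof}

By (K1), $C$ is the class of a smooth ample curve on a K3 surface with this Picard lattice.

\begin{prop}\label{proppairs}
For large $m$, this curve has $a=m-4$ and $b=m'-6$.
\end{prop}

\begin{proof}
There is no $(-2)$-curve of degree at most $m$, so $D$ is nef. The bundle $\cO_C(D)$ shows that $c\le m-8$. The class given by (K2) has degree less than $2m$, so it is $D$ or $H$. Hence $c\ge\min\{m-8,m'-18\}\ge m-14$. Now Lemma \ref{exist} applies, with the vector $(3,H,3)$ in part (ii). It gives $a\le m-4$ and $b\le m'-6\le2c+6$.

Suppose that $n=2$ and $a<m-4$, or that $n=3$ and $b<m'-6$. Let $E$ be a bundle of degree $d$ computing $\Cl_n(C)$. By Lemmas \ref{pr} and \ref{maxline}, $E$ has no subpencil and $k=O(m)$. We use the notation of Section \ref{k3}.

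Let $G_f$ be the step formed by the factors of slope greater than $h$. Let $(r_i,N_i',s_i')$ denote $v(A_i^{**})^\vee$ for $i\le f$ and $v(A_i)$ for $i>f$. Its degree $y_i'$ lies in $[0,r_ih]$, so \eqref{rho} gives $\psi(A_i)\ge\frac12y_i'-4r_i$. Since $\psi(G)=O(m)$, we get $\sum y_i'=O(m)$. Comparing degrees, we see that $q_f=n$. Moreover $n_i=q_i$ for all $i\le f$, by Lemma \ref{steps}(i). Put
$$M=\sum_{i\le f}N_i'=\sum_{i>f}N_i',\quad s'=\sum_{i\le f}s_i',\quad s''=\sum_{i>f}s_i',\quad r''=k-n\ge n.$$
The equation $s(G)=k+nh-d$ becomes
\begin{equation}\label{degree}
d=M\cdot C+\Lambda_f+k-s'-s''.
\end{equation}
Lemma \ref{steps}(ii) gives $d\le M\cdot C+\Lambda_f$. Hence
\begin{equation}\label{both}
s'+s''\ge k,\qquad\Gamma(E)\ge M\cdot C+n-s'-r''-s''.
\end{equation}

Only $O(1)$ of the classes $N_i'$ lie in $\Sigma$. These have $s_i'\le O(e)$, while the others have $s_i'\le(2-e)/2r_i<0$ by Lemma \ref{small}. So \eqref{both} gives $k=O(e)$ and $M\cdot C\le\Gamma(E)+O(e)$. It follows that every $N_i'$ in $\Sigma$ is one of $0,D,H,2D$ and has $s_i'\le13$. Now \eqref{both} gives $k\le s'+s''=O(1)$, and then shows that every $N_i'$ lies in $\Sigma$. Thus $M\in\{D,H,2D\}$, with $M\ne2D$ if $n=2$, and $d=\Gamma(E)+O(1)$.

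Suppose that $f\ge2$. Lemma \ref{steps}(ii) for $G_{f-1}$, together with \eqref{degree}, gives
$$\frac{y_f'}{r_f}\le\frac dn+O(1)\le\frac{2m}3+O(1).$$
The ratios $y_i'/r_i$ are non-decreasing for $i\le f$, so $N_f'\ne0$ and $y_f'\ge m$. Hence $n=3$, $f=2$ and $r_2=2$. Then $y_2'\le\frac23m'+O(1)$, which forces $N_2'=D$ and $N_1'=0$. So $M=D$ and $s'\le3$ in this case. If $f=1$, then $2ns'\le M^2+2$. Note also that $(r'',M,s'')$ is admissible when $M$ is $D$ or $H$, since there is then only one factor after $G_f$.

Let $n=2$. If $M=D$, then $s'\le2$, so $s''\ge r''\ge2$. Hence $r''=s''=2$ and $\Gamma(E)\ge m-4$ by \eqref{both}. If $M=H$, then $s'\le4$, $s''\ge r''-2$ and $r''s''\le9$. Hence $r''+s''\le6$ and $\Gamma(E)\ge m'-8\ge m-4$.

Let $n=3$. If $M$ is $D$ or $H$, then $s'\le3$, so $s''\ge r''\ge3$. Hence $M=H$, $r''=s''=3$ and $\Gamma(E)\ge m'-6$. If $M=2D$, then $s'\le4$ and $s''\ge r''-1\ge2$. If there is one factor after $G_f$, then $r''s''\le13$, so $r''+s''\le7$. Otherwise there are two, both of class $D$. Since $s_l\ge2$ by Lemma \ref{steps}(iii), we have $r_{l-1}\le r_l\le2$. So $r_l=2$ and $r''+s''\le5+4$. In both cases $\Gamma(E)\ge2m-10\ge m'-6$.

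Every case contradicts our assumption on $\Gamma(E)$.
\end{proof}

\begin{theorem}\label{thmpairs}
There is a constant $x_0$ with the following property. Let $x\in\frac12\ZZ$ and $x'\in\frac13\ZZ$ with $x\ge x_0$. Then a curve with $\Cl_2(C)=x$ and $\Cl_3(C)=x'$ exists if and only if $2x+2\le3x'\le4x-2$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thmbounds}. For sufficiency, take $m=2x+4$ and $m'=3x'+6$ in Proposition \ref{proppairs}.
\end{proof}

\section{Curves with Clifford index three}\label{three}

Let $c=3$ and $g\ge9$. By \eqref{basic}, any line bundle $H$ in $W^2_7(C)$ is generated with $h^0(H)=3$. Since $7$ is prime, $H$ maps $C$ birationally onto a plane curve.

\begin{lem}\label{finite}
The locus $W^2_7(C)$ is finite.
\end{lem}

\begin{proof}
The tangent space at $H$ is dual to the cokernel of the multiplication map
$$\mu_0:H^0(H)\otimes H^0(K_C\otimes H^*)\to H^0(K_C).$$
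The sequence defining $E_H$ shows that this cokernel has dimension $h^0(E_H\otimes H)-8$. For general $p\in C$ there is an exact sequence
$$0\to H(p)\to E_H\otimes H\to H^2(-p)\to0,$$
so the dimension is at most $h^0(H^2)-6$.

Suppose that $\mu_0$ is not surjective. Then $h^0(H^2)\ge7$, so $g=9$ by \eqref{basic}, and $h^1(H^2)>0$. We may therefore regard $H^0(H)$ as a subspace of the $4$-dimensional space $H^0(K_C\otimes H^*)$. The kernel of $\mu_0$ has dimension at least $4$, so it is larger than $\wedge^2H^0(H)$. Hence the series $|K_C\otimes H^*|$, of degree $9$, maps $C$ into a quadric in $\PP^3$. This contradicts \eqref{quadric}.
\end{proof}

\begin{theorem}\label{thmthree}
If $\Cl(C)=3$, then $\Cl_3(C)=3$.
\end{theorem}

\begin{proof}
For $g=7$ and $g=8$ this is \cite[Theorems 4.6 and 5.3]{index3}. Let $g\ge9$. We have $a=6$, so by Proposition \ref{proplower} we need only exclude $b=8$. Suppose that $E$ computes $\Cl_3(C)$ with $\Gamma(E)=8$ and $h^0(E)=k$. By Lemma \ref{maxline}, its line subbundles have degree at most $2$ and $k\le8$. So $14\le d_E=2k+2\le18$.

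Let $p$ be any point of $C$. By Lemma \ref{maxline}(i), $E$ has a subbundle $L=\cO_C(p+q)$ for some $q\in C$. The quotient $E/L$ has degree $2k$, and the image $W$ of $H^0(E)$ in $H^0(E/L)$ has dimension $k-1$. By Lemma \ref{pr}(i), some $2$-dimensional subspace of $W$ generates a subsheaf of rank $1$. So $L$ lies in a subbundle $F\subset E$ of rank $2$ with $h^0(F)\ge3$.

Since $F$ has no subpencil, Lemma \ref{pr}(i) gives $d_F\ge7$ and $\Gamma(F)\ge5$, and $\Gamma(F)=5$ only if $h^0(F)=3$. Thus $5\le d_{E/F}\le11$, and $\Gamma(E/F)\ge3$ by \eqref{line}. It follows that $h^0(F)=3$ and $d_F=7$. So $H=\det F$ lies in $W^2_7(C)$, and $h^0(H(-p-q))=h^0(F/L)\ge2$. This means that $p$ lies over a singular point of the plane model defined by $H$. By Lemma \ref{finite}, only finitely many points $p$ have this property, a contradiction.
\end{proof}

\section{Further comments and open problems}\label{further}

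\begin{ques}{\em Which pairs $(\Cl_2(C),\Cl_3(C))$ occur when $\Cl_2(C)$ is small?}
\end{ques}
\noindent{\bf Comment.} We have not estimated the constant in Theorem \ref{thmpairs}. Some lower bound is needed: the pair $(3,\frac83)$ satisfies the inequalities of Theorem \ref{thmbounds}, but is excluded by \eqref{basic} and Theorem \ref{thmthree}.

\begin{ques}{\em What is $\Cl_3(C)$ for the curves in case (I) of Section \ref{minimal}?}
\end{ques}
\noindent{\bf Comment.} We have proved only that $\frac c2+2<\Cl_3(C)\le\frac{2c}3+2$.

\begin{ques}{\em What are the best bounds for $\Cl_{n+1}(C)$ in terms of $\Cl_n(C)$ when $n\ge3$?}
\end{ques}
\noindent{\bf Comment.} Theorem \ref{thmbounds} can be written in the form $|\Cl_3(C)-\Cl_2(C)|\le\frac13(\Cl_2(C)-2)$.

\begin{thebibliography}{99}
\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris: \emph{Geometry of algebraic curves I}. Springer, 1985.
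\bibitem{fo} G. Farkas and A. Ortega: \emph{The maximal rank conjecture and rank two Brill--Noether theory}. Pure Appl. Math. Q. 7 (2011); arXiv:1010.4060.
\bibitem{fo2} G. Farkas and A. Ortega: \emph{Higher rank Brill--Noether theory on sections of K3 surfaces}. Internat. J. Math. 23 (2012); arXiv:1102.0276.
\bibitem{fl} S. Feyzbakhsh and C. Li: \emph{Higher rank Clifford indices of curves on a K3 surface}. Selecta Math. 27 (2021); arXiv:1810.10825.
\bibitem{gl} M. Green and R. Lazarsfeld: \emph{Special divisors on curves on a K3 surface}. Invent. Math. 89 (1987), 357--370.
\bibitem{gmn} I. Grzegorczyk, V. Mercat and P. E. Newstead: \emph{Stable bundles of rank 2 with 4 sections}. Internat. J. Math. 22 (2011); arXiv:1006.1258.
\bibitem{huy} D. Huybrechts: \emph{Lectures on K3 surfaces}. Cambridge University Press, 2016.
\bibitem{kn} A. L. Knutsen: \emph{On $k$th order embeddings of K3 surfaces and Enriques surfaces}. Manuscripta Math. 104 (2001), 211--237.
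\bibitem{cliff} H. Lange and P. E. Newstead: \emph{Clifford indices for vector bundles on curves}. In: Affine flag manifolds and principal bundles, Birkh\"auser, 2010; arXiv:0811.4680.
\bibitem{gen} H. Lange and P. E. Newstead: \emph{Generation of vector bundles computing Clifford indices}. Arch. Math. 94 (2010); arXiv:0912.0815.
\bibitem{lower} H. Lange and P. E. Newstead: \emph{Lower bounds for Clifford indices in rank three}. Math. Proc. Cambridge Philos. Soc. 150 (2011); arXiv:0912.2618.
\bibitem{small} H. Lange and P. E. Newstead: \emph{Bundles of rank 2 with small Clifford index on algebraic curves}. arXiv:1105.4367.
\bibitem{ln} H. Lange and P. E. Newstead: \emph{On bundles of rank 3 computing Clifford indices}. Kyoto J. Math. 53 (2013); arXiv:1201.2333.
\bibitem{index3} H. Lange and P. E. Newstead: \emph{Bundles of rank 3 on curves of Clifford index 3}. J. Symbolic Comput. 57 (2013); arXiv:1211.6710.
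\bibitem{laz} R. Lazarsfeld: \emph{Brill--Noether--Petri without degenerations}. J. Differential Geom. 23 (1986), 299--307.
\bibitem{lc} M. Lelli-Chiesa: \emph{Stability of rank-3 Lazarsfeld--Mukai bundles on K3 surfaces}. Proc. London Math. Soc. 107 (2013), 451--479.
\bibitem{m} V. Mercat: \emph{Clifford's theorem and higher rank vector bundles}. Internat. J. Math. 13 (2002), 785--796.
\bibitem{n} P. E. Newstead: \emph{Higher rank Brill--Noether theory and coherent systems: open questions}. arXiv:2108.08169.
\bibitem{pr} K. Paranjape and S. Ramanan: \emph{On the canonical ring of a curve}. In: Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.
\end{thebibliography}

\end{document}
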